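\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\jet}{\mathbf{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\bf\LARGE Inertial waves with hypersingularities\\[6pt] at the tip of a rotating cone}\\[12pt]
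Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We study the small oscillations of an ideal fluid filling a closed rotating cone. In 1969, Greenspan predicted that the tip absorbs the waves and that the normal modes give way to a continuous spectrum. We settle this question for right circular cones of any half-aperture $\alpha$. The Poincar\'e operator has absolutely continuous spectrum $[-1;1]$ and no singular continuous spectrum. It has no nonzero eigenvalue unless $\sin\alpha=m/(m+2)$ for an integer $m\ge1$, in which case it has exactly two, namely $\pm m/(3m+4)$. For cones with an arbitrary smooth base, we treat the frequencies at which the wall is steeper than the rays. Outside a countable set, we prove that the time-harmonic problem is well-posed under a radiation condition at the tip, and that its solution obeys the limiting absorption principle. We also show that all the energy in this part of the continuous spectrum ends up at the tip. The method transfers to a hyperbolic problem the treatment of black-hole singularities developed for negative index materials. It also applies to internal gravity waves.

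\tableofcontents

\section{Introduction}
An incompressible fluid in solid rotation carries waves, called inertial waves, whose restoring force is the Coriolis force. In a bounded container they are governed by a bounded self-adjoint operator $H$, the Poincar\'e operator. Its spectrum is always $[-1;1]$ in suitable units \cite{Ral}. Determining the nature of this spectrum is a problem which goes back to Poincar\'e and Sobolev \cite{Sob}. It is difficult because, at a fixed frequency, the pressure solves a hyperbolic equation with a condition on the whole boundary. In an ellipsoid, the eigenfunctions form a basis \cite{BaRi,CdVV}.

Greenspan \cite{Gre} argued that a cone behaves quite differently. When the wall is steeper than the rays, successive reflections lead the waves to the tip, from which they do not return. The closed container should then act as an open one, with a continuous spectrum in place of normal modes. The experiments of Beardsley \cite{Bea} support this picture.

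Two groups of rigorous results are close to this question. In three dimensions, Troitskaya \cite{Tro1,Tro2} found intervals of purely continuous spectrum for certain containers with edges and conical points (see also \cite{Fra}). As far as we know, these works neither decide whether this spectrum is absolutely continuous nor give a radiation condition. In two dimensions more is known. Decaying solutions in domains with corners are constructed in \cite{Tro3}. Limiting absorption principles are proved for pseudodifferential models in \cite{CdVSR}, for smooth planar domains in \cite{DWZ}, for domains with corners in \cite{Li}, and for channels and surfaces with flat ends in \cite{LWW,Pat}. We are not aware of an earlier determination of the spectral type in Greenspan's cone.

The purpose of this article is to provide one, and to justify the absorption at the tip without assuming axial symmetry. Our starting point is the work of Bonnet-Ben Dhia, Chesnel and Rihani \cite{BCR} on Maxwell's equations at a conical tip of negative material, which builds on \cite{Kon,NaPl,BCC}. There, the vector problem is reduced to scalar problems with indefinite coefficients. These have solutions of infinite energy, homogeneous of degree $-1/2+i\eta$, called hypersingularities. The sign of the energy flux sorts them into outgoing and incoming waves (the Mandelstam principle). Well-posedness is recovered by admitting only the outgoing ones, by using different spaces for solutions and test functions, and by a $T$-coercivity argument. We follow this plan for the pressure in a rotating cone.

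Three obstacles are new. First, the equation is not elliptic and there can be infinitely many hypersingularities, so the framework is not a finite-dimensional extension of a Kondratiev space. We use an unbounded operator $T$, built from the signs of the fluxes, and we exploit its positivity with Mourre's differential inequality \cite{Mou}. Mourre's method was applied to waves in fluids in \cite{CdVSR}, and the adaptation of a conjugate operator to dispersion curves is in the spirit of \cite{GeNi}. Second, the Coriolis force adds an indefinite term of top order. We prove that this term is negligible on approximate solutions, up to the edge where the wall meets the lid. Third, in the circular cone the low frequencies are governed by this edge and not by the tip. We show that a mode is then necessarily a polynomial. This reveals a sequence of exceptions to Greenspan's prediction.

Section \ref{SecSet} fixes the notation and Section \ref{SecScal} studies the scalar problem. The new framework is built in Section \ref{SecFrame}. Section \ref{SecCirc} treats the circular cone at all frequencies and Section \ref{SecStrat} gives the results for a stratified fluid. Two technical tools are proved in the appendix. The main results are Theorems \ref{ThmLAP} and \ref{ThmTip} for general cones and Theorem \ref{ThmCirc} for circular cones.

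\section{Setting of the problem}\label{SecSet}

\subsection{General notation}
Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the $L^2$ inner products and norms, and by $V^*$ the antidual of a space $V$. In a container $\Om$, with $\tau$ the time, the velocity satisfies
\[
\partial_\tau u+e_3\times u+\nabla\mathfrak p=0,\quad \operatorname{div}u=0\ \text{ in }\Om,\qquad u\cdot\nu=0\ \text{ on }\partial\Om .
\]
Let $\cH$ be the orthogonal complement of $\nabla H^1(\Om)$ in $L^2(\Om)^3$ and $\Pi$ the orthogonal projection on $\cH$. With the Hermitian matrix $Mu:=-ie_3\times u$, the Poincar\'e operator is $H:=\Pi M|_{\cH}$, and $u(\tau)=e^{-i\tau H}u_0$. Complex conjugation turns $H$ into $-H$, so it is enough to consider positive frequencies.

The equation $(H-\om)u=\Pi F$ means that $u=A_\om(F-\nabla p)\in\cH$ for some $p\in H^1(\Om)$, where
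\[
A_\om:=(M-\om)^{-1}=\frac1\om\begin{pmatrix}v^2(1+\om^{-1}M_h)&0\\0&-1\end{pmatrix},\qquad
v^2:=\frac{\om^2}{1-\om^2},\qquad M_h\xi:=(i\xi_2,-i\xi_1).
\]
For $F=0$ and $\om\in(0;1)$, $p$ solves the wave equation $\partial_z^2p=v^2\Delta_xp$, with speed $v>0$.

\subsection{Description of the cone}
Let $D\subset\R^2$ be a bounded connected open set of class $\mathscr C^2$. We set
\[
\Om:=\{(x,z)\,|\,0<z<1,\ x/z\in D\},\qquad \varrho=\tan\alpha:=\max_{y\in\overline D}|y|,\qquad I:=(\sin\alpha;1).
\]
The boundary consists of the lid $z=1$ and of the wall. They meet along the rim, and the tip is the origin $O$. We have $\om\in I$ if and only if $v>\varrho$, and we call these frequencies \emph{steep}. The cone is \emph{circular} when $D$ is the disc of radius $\varrho$ centred at $0$.

\section{Study of the scalar problem}\label{SecScal}

\subsection{Kondratiev variables}
Set $z=e^{-t}$, $x=zy$, $w=z^{1/2}p$, and multiply vector fields by $z^{3/2}$. This identifies $L^2(\Om)^3$ isometrically with $L^2(Z)^3$, where $Z:=(0;\infty)\times D$. By Hardy's inequality along the rays from $O$, it identifies $H^1(\Om)$ with $V:=H^1(Z)$. The gradient of $p$ becomes
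\[
Gw:=(\nabla w,-Nw),\qquad N:=\partial_t+E,\qquad E:=y\cdot\nabla+\tfrac12,
\]
where $\nabla$ now acts in $y$. The kernel of $G$ is spanned by $e^{-t/2}$. To remove it, fix a nonzero $g\ge0$ in $\mathscr C_0^\infty(1;2)$ and set $\fg(w):=\int_Zg(t)w$. The identity $\|w_t+w/2\|^2=\|w_t\|^2+\frac14\|w\|^2-\frac12\|w|_{t=0}\|^2$ and the compactness of this trace show that $\|Gw\|+|\fg(w)|$ is an equivalent norm on $V$. Define
\[
\ell^0_\om(w,w'):=(A_\om Gw,Gw'),\qquad \ell_\om(w,w'):=\ell_\om^0(w,w')+\om\,\fg(w)\overline{\fg(w')},
\]
and let $L_\om:V\to V^*$ be the operator of $\ell_\om$. We have
\begin{equation}\label{Im}
\Im\ell_\om(w,w)=\Im\om\,\big(\|A_\om Gw\|^2+|\fg(w)|^2\big).
\end{equation}

\begin{lemma}\label{LemDict}
i) For $\Im\om\neq0$, $L_\om$ is an isomorphism and
\begin{equation}\label{Res}
(H-\om)^{-1}\Pi F=A_\om(F-Gw),\qquad\text{where }\ \ell_\om(w,\cdot)=(A_\om F,G\,\cdot).
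\end{equation}
This $w$ satisfies $\fg(w)=0$.\\
ii) For $\om\in(0;1)$, the map $w\mapsto A_\om Gw$ is an isomorphism from $\ker L_\om$ onto $\ker(H-\om)$.\\
iii) The spectrum of $H$ is $[-1;1]$, and $\pm1$ are not eigenvalues. In a circular cone, the restriction of $H$ to axisymmetric fields has the same spectrum.
\end{lemma}
\begin{proof}
Invertibility follows from \eqref{Im}. Testing with $e^{-t/2}$ gives $\fg(w)=0$, and the equation for $w$ then says that $A_\om(F-Gw)\in\cH$. This proves i) and ii).

Item iii) is classical and we recall the argument. For $w\in V$ and $u:=A_\om Gw$, we have $|\fg(w)|+\|(1-\Pi)u\|\le C\|L_\om w\|_{V^*}$ and $(H-\om)\Pi u=-\Pi M(1-\Pi)u$. So $L_\om$ is bounded below if $\om\in(0;1)$ is not in the spectrum. This is contradicted by $p_n=\chi e^{in(|x|+vz)}$, where $\chi\in\mathscr C_0^\infty(\Om)$ vanishes near the axis and is axisymmetric in the circular case. Finally, $Hu=u$ implies $Mu=u$, that is $u_3=0$ and $u_1=iu_2$. The extension of $u$ by zero is divergence free. Hence $u_1$ is harmonic in $x$ with compact support, and $u=0$.
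\end{proof}

\subsection{A G\aa rding inequality}
Until the end of Section \ref{SecFrame}, real frequencies belong to $I$. For $\varphi,\varphi'\in H^1(D)$, set
\[
k(\varphi,\varphi'):=v^2(\nabla\varphi+\om^{-1}M_h\nabla\varphi,\nabla\varphi')-(E\varphi,E\varphi'),
\]
so that
\begin{equation}\label{Split}
\om\,\ell_\om^0(w,w)=\int_0^\infty k(w,w)\,dt-2\Re(w_t,Ew)-\|w_t\|^2 .
\end{equation}
Since $\om^{-1}>1$, the Coriolis term $S(w):=(M_h\nabla w,\nabla w)$ prevents $k$ from being coercive. The next result, proved in \S\ref{AppSkew}, removes this difficulty.

\begin{proposition}\label{PropSkew}
For every $\delta>0$ there is $C$ such that
\[
|S(w)|\le\delta\|w\|_V^2+C\big(\|L_\om w\|_{V^*}^2+\|w\|^2\big),\qquad\forall w\in V.
\]
\end{proposition}
As $|y|\le\varrho<v$ in $D$, we deduce that for some $c>0$,
\begin{equation}\label{Gard}
c\|w\|_V^2\le\|w_t\|^2+\int_0^\infty k(w,w)\,dt+C\big(\|L_\om w\|_{V^*}^2+\|w\|^2\big).
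\end{equation}

\subsection{Hypersingularities}
For $\eta\in\C$, set $G(\eta)\varphi:=(\nabla\varphi,-(i\eta+E)\varphi)$ and define on $H^1(D)$ the forms
\[
\sL_\om(\eta)(\varphi,\varphi'):=(A_\om G(\eta)\varphi,G(\bar\eta)\varphi'),\qquad q_\eta:=-\partial_\eta\sL_\om(\eta).
\]
We also regard $\sL_\om(\eta)$ as an operator into $H^1(D)^*$. Let $\sN_\om$ be the set of real $\eta$ for which it has a nonzero kernel. An element $\varphi$ of this kernel gives the \emph{hypersingularity} $w=e^{i\eta t}\varphi$, that is
\[
p=z^{-1/2-i\eta}\varphi(x/z).
\]
Its energy diverges logarithmically at $O$. For real $\eta$ we have
\begin{equation}\label{Flux}
\om\, q_\eta(\varphi,\varphi')=(i\varphi,(i\eta+E)\varphi')+((i\eta+E)\varphi,i\varphi'),
\end{equation}
and $\om(\sL_\om(\eta)+\eta q_\eta)=k+\eta^2(\cdot,\cdot)$. Set $\|\varphi\|_\eta^2:=\|\nabla\varphi\|^2+(1+\eta^2)\|\varphi\|^2$ and let $\|\cdot\|_{\eta,*}$ be the dual norm.

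\begin{lemma}\label{LemSymb}
The operators $\sL_\om(\eta)$ are Fredholm of index zero, and invertible outside a discrete subset of $\C$. There are $\eta_*,c,C>0$, locally uniform in $\om\in I$, such that
\begin{equation}\label{High}
c\|\varphi\|_\eta^2\le\eta\,q_\eta(\varphi,\varphi)+C\|\sL_\om(\eta)\varphi\|_{\eta,*}^2\qquad\text{for real }\eta\text{ with }|\eta|\ge\eta_*.
\end{equation}
\end{lemma}
\begin{proof}
By translation and density, \eqref{Gard} holds on $\R\times D$, with $\ell_\om^0$ in place of $\ell_\om$. Apply it to functions whose Fourier transform in $t$ concentrates at $\eta$. Bounding $\sL_\om(\eta)(\varphi,\varphi)$ by Young's inequality, we get for all real $\eta$
\[
c\|\varphi\|_\eta^2\le\eta\,q_\eta(\varphi,\varphi)+C\|\sL_\om(\eta)\varphi\|_{\eta,*}^2+C\|\varphi\|^2.
\]
This inequality is stable under small changes of $\om$. For large $|\eta|$ the last term is absorbed, which gives \eqref{High}. For $\eta=0$, it shows that the Hermitian operator $\sL_\om(0)$ is Fredholm of index zero. So is $\sL_\om(\eta)$, which is a compact perturbation of it.

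Suppose that $\eta_n\in\sN_\om\setminus\{\eta\}$ tends to some $\eta>\eta_*$, and take normalized $\varphi_n\in\ker\sL_\om(\eta_n)$. A subsequence converges to a nonzero $\varphi\in\ker\sL_\om(\eta)$. From $(\sL_\om(\eta_n)-\sL_\om(\eta))(\varphi_n,\varphi)=0$ we get $q_\eta(\varphi,\varphi)=0$, against \eqref{High}. Thus $\sL_\om$ is invertible somewhere, and the analytic Fredholm theorem applies.
\end{proof}

\subsection{Mandelstam radiation principle}
Up to a positive factor, $q_\eta(\varphi,\varphi)$ is the flux of energy carried towards $O$ by the hypersingularity. We say that $\eta\in\sN_\om$ is \emph{outgoing} if $q_\eta$ is positive definite on $\ker\sL_\om(\eta)$, and \emph{incoming} if it is negative definite there. The frequency $\om\in I$ is \emph{regular} if every $\eta\in\sN_\om$ is of one of these types. Otherwise it is a \emph{threshold}. At a regular frequency the real poles of $\sL_\om(\cdot)^{-1}$ are simple, since a Jordan chain starting at $\varphi$ would give $q_\eta(\varphi,\varphi)=0$.

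\begin{lemma}\label{LemThr}
The thresholds have no accumulation point in $I$.
\end{lemma}
\begin{proof}
Fix $\om_0\in I$. By \eqref{High} and compactness, it suffices to consider $(\eta,\om)$ near finitely many points $(\eta_0,\om_0)$ with $\eta_0\in\sN_{\om_0}$. For real $\eta$, $G(\eta)$ is bounded below. So the orthogonal projection $\Pi(\eta)$ on the complement of its range is real analytic in $\eta$. As in Lemma \ref{LemDict}, $A_\om G(\eta)$ maps $\ker\sL_\om(\eta)$ onto the eigenspace of $H(\eta):=\Pi(\eta)M\Pi(\eta)$ at $\om$, and $H(\eta)-\om$ is invertible when $\sL_\om(\eta)$ is. By the analytic Fredholm theorem in $\om$, $\om_0$ is an isolated eigenvalue of $H(\eta_0)$ of finite multiplicity.

Rellich's theorem gives analytic branches of eigenvalues $\om_j(\eta)$ through $\om_0$, with analytic orthonormal eigenvectors. No branch is constant, because $\sN_{\om_0}$ is discrete. Hence, in a punctured neighbourhood of $\eta_0$, $\om_j'\ne0$ and distinct branches do not meet. Let $\om=\om_j(\eta)\neq\om_0$. Differentiating $\sL_{\om_j(\eta)}(\eta)\varphi(\eta)=0$ and using $\partial_\om A_\om=A_\om^2$, we find $q_\eta(\varphi,\varphi)=\om_j'(\eta)\|A_\om G(\eta)\varphi\|^2$ on the whole kernel. So every $\om\ne\om_0$ close to $\om_0$ is regular.
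\end{proof}

\section{A new framework for the inertial waves}\label{SecFrame}

\subsection{Definition of the problem}
For scalar or vector functions, introduce the Hilbert space
\[
\cY:=\{F\in L^2(Z)\,|\,tF\in L^2(Z),\ t\partial_tF\in L^2(Z)\}.
\]
The space $\mathscr C_0^\infty((0;\infty),L^2(D))$ is dense in $\cY$, so $\cY^*$ is a space of distributions. We keep the notation $(\cdot,\cdot)$ for the pairing. With $\jet w:=(w,w_t,\nabla w)$, the spaces of test functions and of solutions are
\[
\cD:=\{w\,|\,\jet w\in\cY\}\ \subset\ V\ \subset\ \cW:=\{w\,|\,\jet w\in\cY^*\}.
\]
All the hypersingularities belong to $\cW$. We take sources $F\in H^1(\Om)^3$. In the new variables they satisfy $F\in\cY$ and $e^tF\in L^2(Z)^3$. The problem is
\begin{equation}\label{Pb}
\begin{array}{|l}
\text{Find }w\in\cW\text{ with }\fg(w)=0\text{ such that}\\[3pt]
(A_\om Gw,Gw')=(A_\om F,Gw'),\qquad\forall w'\in\cD.
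\end{array}
\end{equation}
Fix a smooth real function $\theta$ with $\theta(t)=0$ for $t\le1$ and $\theta(t)=1$ for $t\ge2$. If $w$ solves \eqref{Pb}, then $\hat w(\eta):=\int\theta we^{-i\eta t}dt$ is holomorphic in $\Im\eta<0$, with values in $H^1(D)$. Testing with $\theta e^{i\bar\eta t}\varphi'$ gives
\begin{equation}\label{Lap}
\sL_\om(\eta)\hat w(\eta)=h(\eta).
\end{equation}
Here $h$ consists of the transform of $\theta F$ and of terms containing $\theta'$. It is holomorphic in $\Im\eta<1$ and depends continuously on $(\om,w)$. So $\hat w$ extends meromorphically across $\R$. For $\om$ regular and $\eta\in\sN_\om$, we define the amplitude
\[
\varphi_\eta(w):=i\operatorname{Res}_\eta\hat w\ \in\ker\sL_\om(\eta).
\]
The solution $w$ is \emph{outgoing} if $\varphi_\eta(w)=0$ for all incoming $\eta$. This is the radiation condition. Incoming solutions are defined symmetrically.

\subsection{A Green formula}
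Let $j$ be the Schwartz function whose Fourier transform $\hat\jmath\in\mathscr C_0^\infty(\R)$ is a fixed even function, equal to $1$ near $0$ and nonincreasing on $(0;\infty)$. For $\Lambda\ge1$, set $j_\Lambda(s):=\Lambda j(\Lambda s)$ and
\[
K_\Lambda w(t):=\int_0^\infty j_\Lambda(t+t')w(t')\,dt',\qquad J_\Lambda w(t):=\int_0^\infty j_\Lambda(t-t')w(t')\,dt'+K_\Lambda w(t).
\]
Since $J_\Lambda$ convolves the even extension of $w$ with $j_\Lambda$, we have $0\le J_\Lambda\le1$ on $L^2(Z)$.

\begin{lemma}\label{LemMoll}
The operators $J_\Lambda$ on $\cY$ and on $\cY^*$, and $K_\Lambda:\cY^*\to\cY$, are bounded uniformly in $\Lambda$. As $\Lambda\to\infty$, $J_\Lambda\to1$ and $K_\Lambda\to0$ strongly in these spaces. For $w\in\cW$,
\begin{equation}\label{Comm}
GJ_\Lambda w=J_\Lambda Gw+2(K_\Lambda w_t)e_3 .
\end{equation}
\end{lemma}
\begin{proof}
Commuting $J_\Lambda$ with $t\partial_t$ replaces $j$ by $(sj)'$. Commuting it with $t$ gives kernels bounded by $|sj_\Lambda(s)|$ at $s=t\pm t'$. This gives the bound on $\cY$, and by duality on $\cY^*$. If we compose $K_\Lambda$ on each side with $1$, $t$ or $t\partial_t$, the kernel is bounded by $C\Lambda(1+\Lambda(t+t'))^{-2}$, whose Hilbert--Schmidt norm does not depend on $\Lambda$. The strong limits are clear on the dense subspace $\mathscr C_0^\infty((0;\infty),L^2(D))$. Finally, $\partial_tJ_\Lambda=(J_\Lambda-2K_\Lambda)\partial_t$ by integration by parts, since the kernel of $J_\Lambda-2K_\Lambda$ vanishes at $t'=0$.
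\end{proof}

\begin{proposition}\label{PropGreen}
Let $\om$ be regular and let $w$, $w^\sharp$ solve \eqref{Pb} with sources $F$, $F^\sharp$. Then
\begin{equation}\label{Green}
(A_\om F,Gw^\sharp)-(Gw,A_\om F^\sharp)=i\lim_{\Lambda\to\infty}\sum_{\eta\in\sN_\om}\hat\jmath(\eta/\Lambda)^2\,q_\eta(\varphi_\eta(w),\varphi_\eta(w^\sharp)).
\end{equation}
\end{proposition}
\begin{proof}
Set $w_\Lambda:=J_\Lambda w$. It is smooth on $[0;\infty)$ with values in $H^1(D)$, and it differs from $j_\Lambda*(\theta w)$ by a rapidly decreasing function. The Fourier transform of $j_\Lambda*(\theta w)$ is $\hat\jmath(\eta/\Lambda)\hat w(\eta-i0)$, which is smooth apart from finitely many simple poles. Hence
\begin{equation}\label{Asy}
w_\Lambda(t)=\sum_{\eta\in\sN_\om}\hat\jmath(\eta/\Lambda)e^{i\eta t}\varphi_\eta(w)+O(t^{-\infty})\quad\text{in }H^1(D),
\end{equation}
and this expansion can be differentiated in $t$. By \eqref{Comm}, for $w'\in\cD$,
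\begin{equation}\label{MollEq}
\ell_\om^0(w_\Lambda,w')=(A_\om F,GJ_\Lambda w')+2((K_\Lambda w_t)A_\om e_3,Gw')-2(A_\om Gw,(K_\Lambda w'_t)e_3).
\end{equation}
Take $w'=\zeta_Rw_\Lambda^\sharp$ with $\zeta_R:=1-\theta(\cdot/R)$. Subtract the conjugate of the identity obtained by exchanging $w$ and $w^\sharp$. The left-hand side is
\[
-\om^{-1}\big[(\zeta_R'Nw_\Lambda,w^\sharp_\Lambda)-(\zeta_R'w_\Lambda,Nw^\sharp_\Lambda)\big].
\]
Insert \eqref{Asy} and let $R\to\infty$. The products of two different exponentials contribute nothing in the limit. By \eqref{Flux}, we obtain $i$ times the sum in \eqref{Green}. The right-hand side of \eqref{MollEq} is continuous in $w'\in\cW$, and $\zeta_Rw^\sharp_\Lambda\to w_\Lambda^\sharp$ in $\cW$. It remains to let $\Lambda\to\infty$ using Lemma \ref{LemMoll}.
\end{proof}

\subsection{Construction of the operator \texorpdfstring{$T$}{T}}
Fix a regular frequency $\om_0$. Choose $\kappa\in\mathscr C_0^\infty(\R)$ with a real Fourier transform $b$ such that
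\begin{equation}\label{Choice}
|b(\eta)|\le|\eta|/2\ \text{ for }|\eta|\ge\eta_*,\qquad(\eta+b(\eta))\,q_\eta>0\ \text{ on }\ker\sL_{\om_0}(\eta)\ \text{ for }\eta\in\sN_{\om_0}.
\end{equation}
This is possible. Indeed, by \eqref{High} only finitely many signs have to be prescribed, in $(-\eta_*;\eta_*)$, and such $b$ approximate uniformly any real continuous function with compact support. Let $\Sigma$ be the symmetric integral operator in $t$ with kernel $\frac12(t+t')\theta(t)\theta(t')\kappa(t-t')$. We define
\[
T:=-t\partial_t-i\Sigma:\cD\to V,\qquad a^T(w,w'):=a(Tw,w')+a(w,Tw')\ \text{ for any form }a .
\]
Let $X\subset V^*$ be the space of functionals $(\Phi,\jet\,\cdot)$ with $\Phi\in\cY$, endowed with the quotient norm.

\begin{proposition}\label{PropT}
We have $|\langle f,Tw\rangle|\le C\|f\|_X\|w\|_V$ on $X\times\cD$. Moreover, for $\om$ near $\om_0$:
\begin{itemize}
\item[(a)] $\ell_\om^T$ and $\ell_\om^{TT}$ extend to bounded forms on $V$, holomorphic in $\om$;
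\item[(b)] if $\sigma\in\R$ and $\ell_\om+i\sigma\ell_\om^T$ is invertible, its inverse maps $X$ into $\cD$;
\item[(c)] if $\om$ is real and $w\in\ker L_\om$, then $\ell_\om^T(w,w)=0$;
\item[(d)] if $\|w_n\|_V=1$, $w_n\rightharpoonup0$ and $L_{\om_0}w_n\to0$, then $\liminf\ell_{\om_0}^T(w_n,w_n)>0$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $\sK$ be the $*$-algebra of integral operators in $t$ whose kernel is smooth, is supported in some set $\{t,t'\ge c>0,\ |t-t'|\le C\}$, and depends only on $t-t'$ for large $t$. The commutator of two elements of $\sK$ has a compactly supported kernel, and $\Sigma\in t\sK+\sK$. Hence $[T,\sK]\subset\sK$. Moreover,
\[
T+T^*=1,\qquad[\partial_t,T]=-\partial_t-i\Sigma',\qquad\Sigma':=[\partial_t,\Sigma]\in\sK,
\]
and the kernel of $\Sigma'$ is $\kappa(t-t')$ for large $t$. This gives the bound on $\langle f,Tw\rangle$. Consider now the forms $(B\jet w,\jet w')$, where $B$ is a finite sum of tensor products of an element of $\C+\sK$ with a bounded operator on $L^2(D)^4$. The relations above show that this class is stable under $a\mapsto a^T$. It contains $\ell_\om$, which proves (a).

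(b) Let $U_s$ be one of the groups $w\mapsto w(e^st,y)$ and $w\mapsto e^{ist}w$. For a form $a$ of the above class, $s\mapsto a(U_s\cdot,U_s\cdot)$ is $\mathscr C^1$ in norm, by Schur's test. For $f\in X$, we have $\langle f,U_sw'-w'\rangle=O(s)\|w'\|_V$. So $a(w,\cdot)=f$ implies $a(U_sw-w,w')=O(s)\|w'\|_V$. If $a$ is invertible, then $\|U_sw-w\|_V=O(s)$. Thus $t\partial_tw$ and $tw$ belong to $V$, that is $w\in\cD$.

(c) For the dilations, set $\ell_s:=\ell_\om(U_s\cdot,U_s\cdot)$. Since $\ell_\om$ is Hermitian, $(\ell_s-\ell_\om)(w,U_{-s}w)=0$. Dividing by $s$ and letting $s\to0$ shows that $t\partial_t$ contributes nothing to $\ell_\om^T(w,w)$. Next, replace $\frac12(t+t')$ by $n\arctan\frac{t+t'}{2n}$ in $\Sigma$. The resulting symmetric operator $\Sigma_n$ is bounded on $V$, so $\ell_\om^{-i\Sigma_n}(w,w)=0$. This expression involves only $[\partial_t,\Sigma_n]w$ and $\fg(\Sigma_nw)$, which converge to $\Sigma'w$ in $L^2(Z)$ and to $\fg(\Sigma w)$.

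(d) Write $\om=\om_0$. Scaling in \eqref{Split} gives
\begin{equation}\label{lT}
\om\,\ell_\om^T(w,w)=\|w_t\|^2+\int_0^\infty k(w,w)\,dt+2\Re(i\Sigma'w,Nw)+2\om^2\Re\big(\fg(Tw)\overline{\fg(w)}\big).
\end{equation}
On functions supported in $t>R$, with $R$ large, $\ell^T_\om$ is therefore the Fourier multiplier with symbol $\mathscr B(\eta):=\sL_\om(\eta)+(\eta+b(\eta))q_\eta$. We claim that
\begin{equation}\label{Fibre}
c\|\varphi\|_\eta^2\le\mathscr B(\eta)(\varphi,\varphi)+C\|\sL_\om(\eta)\varphi\|^2_{\eta,*},\qquad\forall\eta\in\R.
\end{equation}
For $|\eta|\ge\eta_*$, this follows from \eqref{High} and \eqref{Choice}. If it failed on $[-\eta_*;\eta_*]$, the Fredholm property would yield in the limit some $\eta$ and a nonzero $\varphi\in\ker\sL_\om(\eta)$ with $\mathscr B(\eta)(\varphi,\varphi)\le0$. This contradicts \eqref{Choice}.

Take smooth real functions with $\chi_0(t)^2+\chi_1(t)^2=1$, where $\chi_0$ has bounded support and $\chi_1$ is supported in $t>R$. Since $w_n\to0$ in $L^2$ on bounded subsets of $Z$, we have $\sum_j\|\chi_jw_n\|_V^2\to1$ and, by \eqref{lT},
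\[
\ell^T_\om(w_n,w_n)=\textstyle\sum_j\ell^T_\om(\chi_jw_n,\chi_jw_n)+o(1).
\]
The commutators $[L_\om,\chi_j]$ are compact, so $L_\om(\chi_jw_n)\to0$. We conclude by applying \eqref{Gard} and \eqref{lT} to $\chi_0w_n$, and \eqref{Fibre} to the Fourier transform of $\chi_1w_n$.
\end{proof}

\subsection{Main result and limiting absorption principle}
Let $\sS$ be the set of the thresholds and of the eigenvalues of $H$ in $I$.

\begin{theorem}\label{ThmLAP}
$\bullet$ The set $\sS$ is countable and closed in $I$. It can accumulate in $I$ only at thresholds, and the eigenvalues which are regular have finite multiplicity.\\[2pt]
$\bullet$ The operator $H$ has no singular continuous spectrum in $I$, and its absolutely continuous spectrum contains $I$.\\[2pt]
$\bullet$ For $\om\in I\setminus\sS$ and $F\in H^1(\Om)^3$, Problem \eqref{Pb} has a unique outgoing solution $w$. The velocity $u:=A_\om(F-Gw)$ satisfies
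\[
u=\lim_{\eps\to0^+}(H-\om-i\eps)^{-1}\Pi F\ \text{ in }\cY^*,\qquad 2\Im(u,F)=\sum_{\eta\text{ outgoing}}q_\eta(\varphi_\eta(w),\varphi_\eta(w)).
\]
It depends on $\om$ in a locally H\"older continuous way, with exponent $1/3$.
\end{theorem}
\begin{proof}
Proposition \ref{PropT} allows us to apply Lemma \ref{LemMourre} at each regular frequency. By Lemma \ref{LemDict}, orthonormal eigenfunctions of $H$ with eigenvalues $\om_n\to\om_0$ give normalized elements of $\ker L_{\om_n}$ which tend weakly to zero. This is excluded when $\om_0$ is regular. With Lemma \ref{LemThr}, the first item follows.

Near a point of $I\setminus\sS$, Lemma \ref{LemMourre} and \eqref{Res} show that the resolvent, as an operator from $\cY$ to $\cY^*$, is H\"older continuous up to each side of the real axis. By Stone's formula, the spectrum is purely absolutely continuous in $I\setminus\sS$. Since $\sS$ is countable, Lemma \ref{LemDict} gives the second item.

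Let $w_\eps$ be the function in \eqref{Res} at the frequency $\om+i\eps$. It converges in $\cW$ as $\eps\to0^+$ to a solution $w$ of \eqref{Pb}. Let $\eta_0$ be incoming. We claim that $\sL_{\om+i\eps}(\eta)$ is invertible for small $\eps>0$ and $\eta$ near $\eta_0$ with $\Im\eta\ge0$. Otherwise, normalized elements $\varphi_n$ of the kernels at some $(\eps_n,\eta_n)\to(0,\eta_0)$ converge to a nonzero $\varphi\in\ker\sL_\om(\eta_0)$. As $\sL_\om(\Re\eta_n)$ is Hermitian, taking imaginary parts gives
\[
0=\eps_n\big(\|A_\om G(\eta_0)\varphi\|^2+o(1)\big)+\Im\eta_n\big(-q_{\eta_0}(\varphi,\varphi)+o(1)\big),
\]
which is impossible. Now $\hat w_\eps$ is holomorphic in $\Im\eta<0$. By \eqref{Lap} and the claim, it is holomorphic in a fixed small disc centred at $\eta_0$. On the boundary of this disc it converges uniformly to $\hat w$. So $\varphi_{\eta_0}(w)=0$, and $w$ is outgoing. In the same way, the limit $\eps\to0^-$ gives an incoming solution.

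If $w$ is outgoing with $F=0$, apply \eqref{Green} with $w^\sharp$ an incoming solution for an arbitrary source $F^\sharp$. Every term of the sum vanishes, so $Gw=0$ and $w=0$. This proves uniqueness. The energy identity is \eqref{Green} with $w^\sharp=w$, by monotone convergence.
\end{proof}

\subsection{Concentration of the energy at the tip}
\begin{theorem}\label{ThmTip}
Let $u_0$ belong to the spectral subspace of $H$ for $I\cup(-I)$ and be orthogonal to the eigenfunctions. Set $u(\tau):=e^{-i\tau H}u_0$. Then for every $z_0>0$,
\[
\lim_{\tau\to\pm\infty}\int_{\Om\cap\{z<z_0\}}|u(\tau)|^2\,dx\,dz=\|u_0\|^2 .
\]
\end{theorem}
\begin{proof}
We show that $u(\tau)\to0$ in $L^2(\{t<R\})$ for each $R$. By symmetry and density, we may assume that $u_0$ has its spectral support in a compact set $\Delta\subset I\setminus\sS$. Define the bounded operator $\Gamma:\cH\to V$ by $G\Gamma u=(1-\Pi)Mu$ and $\fg(\Gamma u)=0$. For $F\in\cH$, formula \eqref{Res} gives $\Gamma(H-\om)^{-1}F=-w$. The dual of the last estimate of Lemma \ref{LemMourre} then shows that $Bu:=(u,\jet\Gamma u)\in\cY^*$ satisfies
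\[
\sup_{\om\in\Delta,\ 0<|\eps|<1}|\eps|\,\|B(H-\om-i\eps)^{-1}\|^2<\infty .
\]
By Kato's smoothness criterion \cite[Theorem XIII.30]{RS}, this bound implies
\begin{equation}\label{Kato}
\int_\R\big(\|u(\tau)\|_{\cY^*}^2+\|\jet\Gamma u(\tau)\|_{\cY^*}^2\big)\,d\tau<\infty .
\end{equation}
We have $i\partial_\tau u=Mu-G\Gamma u$. Since $M$ commutes with $J_\Lambda$ and $u$ is orthogonal to $GV$, \eqref{Comm} gives
\[
\Big|\frac{d}{d\tau}(J_\Lambda u,u)\Big|\le4\|K_\Lambda\partial_t\Gamma u\|_{\cY}\,\|u\|_{\cY^*}.
\]
By \eqref{Kato}, Lemma \ref{LemMoll} and dominated convergence, the integral over $\R$ of the right-hand side tends to $0$ as $\Lambda\to\infty$. Since $\|u(\tau)\|$ is constant, we get
\[
\sup_\tau\|(1-J_\Lambda)u(\tau)\|^2\le\sup_\tau((1-J_\Lambda)u(\tau),u(\tau))\underset{\Lambda\to\infty}{\longrightarrow}0 .
\]
For fixed $\Lambda$, $J_\Lambda$ is bounded from $\cY^*$ to $L^2(\{t<R\})$. Finally, $\|u(\tau)\|_{\cY^*}$ is Lipschitz and square integrable in $\tau$, so it tends to $0$. This ends the proof.
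\end{proof}

\section{The circular cone}\label{SecCirc}
In this section the cone is circular and $\om\in(0;1)$ is arbitrary. The problem splits into sectors $m\in\mathbb Z$, in which $p=P(r,z)e^{im\vartheta}$ with $\vartheta$ the azimuth. We denote by $V_m$ the corresponding subspace of $V$ and set
\[
r:=|x|/v,\qquad\beta:=v/\varrho,\qquad\gamma:=m/\om .
\]
The wall is $z=\beta r$. The frequency is steep if $\beta>1$. We call it \emph{critical} if $\beta=1$ and \emph{gentle} if $\beta<1$. The Coriolis term is a radial derivative, and up to a positive factor $\ell^0_\om$ is given by
\begin{equation}\label{FormM}
\iint\Big(|P_r|^2+\frac{m^2}{r^2}|P|^2-|P_z|^2\Big)r\,dr\,dz-\gamma\int_0^1|P(z/\beta,z)|^2\,dz .
\end{equation}
The natural boundary conditions are
\begin{equation}\label{BC}
P_z=0\ \text{ on the lid},\qquad r(P_r+\beta^{-1}P_z)=\gamma P\ \text{ on the wall}.
\end{equation}

\subsection{Steep and critical frequencies}
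\begin{proposition}\label{PropSteep}
There is no threshold in $I$, and $H$ has no eigenvalue in $[\sin\alpha;1)$.
\end{proposition}
\begin{proof}
{\bf Step 1.} Let $\beta>1$. Write $(r,z)=e^{-s}(\sinh\chi,\cosh\chi)$ and $P=e^{s/2}W$. The wall is $\chi=\chi_0$, where $\tanh\chi_0=1/\beta$. In the infinite cone, \eqref{FormM} becomes $\int(\mathfrak h(W)-\frac14\|W\|^2-\|W_s\|^2)\,ds$, with norms in $L^2((0;\chi_0),\sinh\chi\,d\chi)$ and
\[
\mathfrak h(\psi):=\|\psi'\|^2+m^2\|\psi/\sinh\chi\|^2-\gamma\cosh\chi_0\,|\psi(\chi_0)|^2 .
\]
So in each sector $\sL_\om(\eta)$ is congruent, smoothly in $\eta$, to $\mathfrak h-\frac14-\eta^2$. On its kernel, $q_\eta$ is a positive multiple of $\eta\|\psi\|^2$. Hence $\om$ is regular if $1/4$ is not an eigenvalue of $\mathfrak h$ for any $m$. Expanding $\|\psi'+\psi/2\|^2\ge0$ and using $\cosh>\sinh$ gives
\[
\|\psi'\|^2+\tfrac12\sinh\chi_0\,|\psi(\chi_0)|^2>\tfrac14\|\psi\|^2\qquad\text{for }\psi\ne0.
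\]
Applying this on the hyperplane $\psi(\chi_0)=0$, we see that $\mathfrak h$ has at most one eigenvalue in $(-\infty;1/4]$, counted with multiplicity. For $m<0$ it has none. For $m\ge0$ it has one in $(-\infty;0]$, because $\psi=\sinh^m\chi$ gives
\[
\mathfrak h(\psi)=-m(m+1)\|\psi\|^2+(m-\gamma)\cosh\chi_0\,|\psi(\chi_0)|^2\le0.
\]
Thus $\om$ is regular.

{\bf Step 2.} Let $w\in V_m$ satisfy $\ell_\om^0(w,\cdot)=0$. We show that $p$ is homogeneous.

Suppose $\beta>1$. Near $O$, expand $W$ on the eigenfunctions of $\mathfrak h$. The coefficient for the eigenvalue $\lambda$ is square integrable and solves $c''=(\frac14-\lambda)c$. By Step 1, at most one coefficient is nonzero. So $w$ coincides for large $t$ with a homogeneous solution $w_0\in V_m$ of the problem in the infinite cone. The difference $d:=w-w_0$ satisfies $\ell^0_\om(d,w')=0$ when $w'$ vanishes near $t=0$. After mollifying in $t$, we may test with $d_t$ on each section. This shows that $\|d_t(t)\|^2+k(d(t),d(t))$ is constant, hence zero. In a fixed sector the Coriolis term is a multiple of the squared trace on $\partial D$, so $k(d,d)\ge-C\|d\|^2$. Gronwall's lemma gives $d=0$.

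Suppose $\beta=1$, and set $R:=|y|$. In $\om\ell_\om^0(w,w')$, the factor of $\partial_R\overline{w'}$ is
\[
(\varrho^2-R^2)\partial_Rw-\varrho^2\gamma w/R-R(w_t+w/2).
\]
Test with $(1-\theta((\varrho-R)/\delta))\psi(t)e^{im\vartheta}$ and let $\delta\to0$. We find $w_t+(\gamma+\frac12)w=0$ on the wall, so the trace of $P$ there is $cz^\gamma$. For $0<\lambda<1$, the function $p(\lambda\,\cdot)-\lambda^\gamma p$ thus has zero trace on the wall. By the weak formulation, its extension by zero solves the wave equation in $\{z<1\}$. It vanishes for $z<0$, hence everywhere.

{\bf Step 3.} As $p$ is homogeneous, the condition on the lid gives $p_z=0$ in $\Om$. Then $P=cr^{|m|}$, and the condition on the wall reads $c(|m|-\gamma)=0$. So $c=0$ or $m=0$, and $Gw=0$.
\end{proof}

\subsection{Modes at gentle frequencies}
\begin{lemma}\label{LemAn}
Let $\beta<1$ and let $p\in H^1(\Om)$, in the sector $m$, satisfy $\ell^0_\om(p,\cdot)=0$. Then $p$ extends to a real analytic function in $\{r+|z-1|<1/\beta\}$, even with respect to $z=1$. This set contains $\Om$ and $O$.
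\end{lemma}
\begin{proof}
Extend $p$ evenly across the lid. It solves the wave equation in the doubled cone. Set $Q:=r^{1/2}P$, $\lambda:=(1-\beta)/(1+\beta)\in(0;1)$, and use the coordinates $X_{1}:=1/\beta-r+(z-1)$, $X_{2}:=1/\beta-r-(z-1)$, centred at the rim. Fix $r_0>0$ and work in the triangle $\Delta:=\{\lambda X_2<X_1<X_2/\lambda,\ r>r_0\}$. There $Q\in H^1(\Delta)$ is symmetric in $(X_1,X_2)$, and $\partial_1\partial_2Q=c_1Q/r^2$ for a constant $c_1$.

Let $a:=\partial_2Q$. Since $\partial_1a\in L^2(\Delta)$, $a$ is absolutely continuous on almost every closed segment $X_2=\text{const}$. In the sense of these traces, the condition on the wall $X_1=\lambda X_2$ reads $\partial_2Q=\lambda\partial_1Q+c_2Q/r$. Integrating from the wall and using the symmetry, we get $a=\lambda\,a\circ\Phi+\mathcal RQ$, where $\Phi(X):=(X_2,\lambda X_2)$ and
\[
\mathcal RQ(X):=c_2\frac Qr(\lambda X_2,X_2)+c_1(X_1-\lambda X_2)\int_0^1\frac{Q}{r^2}\big(\sigma X_1+(1-\sigma)\lambda X_2,X_2\big)\,d\sigma .
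\]
By the trace theorem, the first term is an $L^4$ function of $X_2$ and the second is bounded. In particular $a\circ\Phi\in L^2(\Delta)$, so $s|a(s,\lambda s)|^2$ is integrable near $s=0$. Hence
\[
\|\lambda^na\circ\Phi^n\|_{L^2(\Delta)}^2\le C\int_0^{C\lambda^n}s|a(s,\lambda s)|^2ds\to0,\qquad\text{and so}\qquad a=\sum_{n\ge0}\lambda^n(\mathcal RQ)\circ\Phi^n .
\]
The $n$-th term is $O(\lambda^{3n/4})$ in $L^4(\Delta)$. Thus $Q\in W^{1,4}(\Delta)\subset\mathscr C(\overline\Delta)$. All the linear substitutions in $\mathcal R$ and $\Phi$ have norm at most $1$ for the maximum norm of $\R^2$. So the series shows that $Q\in\mathscr C^k(\overline\Delta)$ implies $Q\in\mathscr C^{k+1}(\overline\Delta)$. With $b_k:=\sup_\Delta\|D^kQ\|/k!$, Leibniz's rule gives $b_{k+1}\le\sum_{l\le k}C^{l+1}b_{k-l}$. Therefore $b_k\le b_0(2C)^k$, and $Q$ is analytic.

As $r_0$ is arbitrary, $p$ is analytic in the doubled cone away from the axis. For the wave equation, analytic singularities propagate along characteristic lines \cite[\S8.6]{Hor}. These lines leave the axis, so $p$ is analytic on the axis too. Its Cauchy data on the open lid are thus analytic. Poisson's formula gives an even analytic solution in $\{r+|z-1|<1/\beta\}$. It equals $p$ near the lid, hence in $\Om$.
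\end{proof}

\begin{proposition}\label{PropModes}
The operator $H$ has an eigenvalue in $(0;\sin\alpha)$ if and only if $\sin\alpha=m/(m+2)$ for an integer $m\ge1$. This eigenvalue is then unique and simple. It equals $m/(3m+4)$, and its eigenfunction is $A_\om\nabla p$ with
\begin{equation}\label{Mode}
p=(x_1+ix_2)^m\Big(z^2-2z+\frac{4(m+2)}{m^2}|x|^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $p$ be a nonconstant function as in Lemma \ref{LemAn}. Each homogeneous term of its Taylor series at $O$ satisfies the wave equation and the condition on the wall. The term of degree $|m|+n$ is therefore a multiple of $P_ne^{im\vartheta}$, where
\[
P_n(r,z):=\sum_{2l\le n}\frac{r^{|m|+2l}z^{n-2l}}{4^l\,l!\,(l+|m|)!\,(n-2l)!},
\]
and by \eqref{BC} it can be nonzero only if
\[
\gamma=f(n):=|m|+n+(\beta^{-2}-1)\,\frac{\beta\,\partial_zP_n(1,\beta)}{P_n(1,\beta)} .
\]
The last quotient is the mean of $k=n-2l$, weighted by the positive terms of $P_n(1,\beta)$. Passing from $n$ to $n+2$ adds the value $k=n+2$. It multiplies the other weights by $[4(l+1)(l+1+|m|)]^{-1}$, which increases with $k$. So the mean increases and $f(n+2)>f(n)$. Hence at most one even $n$ and one odd $n$ occur.

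Consider $\pi(z):=r^{-|m|}P|_{r=0}$. It is a nonzero polynomial with at most two monomials, and $\pi(z)=\pi(2-z)$. If it were constant, we would have $\gamma=f(0)=|m|$, hence $m=0$ and $p$ constant. So its degree $n$ is even and positive, and the symmetry forces $\pi$ to be a multiple of $z^n-nz^{n-1}$. As $\pi(2)=\pi(0)=0$, we get $n=2$. Thus $\gamma=f(1)=f(2)$, where
\[
f(1)=|m|+\frac1{\beta^{2}},\qquad f(2)=|m|+\frac{2(1+e)}{\beta^2+e},\qquad e:=\frac1{2|m|+2}.
\]
This gives $\beta^{-2}=2|m|+4$ and $m/\om=3|m|+4$. Therefore $m\ge1$, $\om=m/(3m+4)$ and $\varrho^2=v^2/\beta^2=m^2/(4m+4)$, that is $\sin\alpha=m/(m+2)$. Moreover $P$ is a multiple of $r^m(z^2-2z+er^2)$, which is \eqref{Mode}. Conversely, for these parameters this polynomial satisfies the wave equation and \eqref{BC}.
\end{proof}

\subsection{Continuous spectrum at gentle frequencies}
\begin{proposition}\label{PropGentle}
The operator $H$ has no singular continuous spectrum in $(0;\sin\alpha)$.
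\end{proposition}
\begin{proof}
Fix $m$ and a gentle frequency. We send the rim to infinity by setting $r=n(s)/\beta$ and $z=1-\xi e^{-s}$, with $n(s):=1-e^{-s}$, $s>0$ and $0<\xi<1$. Then \eqref{FormM} becomes
\begin{equation}\label{FormRim}
\iint\Big(|P_s+\xi P_\xi|^2-\beta^{-2}|P_\xi|^2+\frac{m^2e^{-2s}}{n^2}|P|^2\Big)n\,ds\,d\xi-\gamma\int_0^\infty|P(s,1)|^2e^{-s}ds .
\end{equation}
The squared norm of $V_m$ is equivalent to $\iint(|P_s|^2+|P_\xi|^2+e^{-2s}(1+m^2n^{-2})|P|^2)n\,ds\,d\xi$. By the Hardy and trace inequalities, it controls
\begin{equation}\label{Hardy}
\int_1^\infty\Big(|P(s,1)|^2+\int_0^1|P|^2d\xi\Big)\frac{ds}{s^2}\qquad\text{and}\qquad|m|\int_0^1|P(s,1)|^2ds .
\end{equation}
Hence $U_\sigma P:=P(e^\sigma s,\xi)$ is a strongly continuous group on $V_m$, and $\sigma\mapsto\ell_\om(U_\sigma\cdot,U_\sigma\cdot)$ is smooth in norm. Let $T:=s\partial_s$ be the generator, $\cD$ its domain and $X$ the domain of its adjoint in $V_m^*$. Properties (a), (b), (c) of Proposition \ref{PropT} follow from the group arguments given there.

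To prove (d), set $\mu:=sn'/n=s/(e^s-1)$ and $\epsilon:=s+\mu-1$. In $\ell^T_\om$, a term of \eqref{FormRim} with coefficient $c$ and $k$ derivatives in $s$ receives the coefficient $(k-1)c-s\partial_sc$. So, up to the same positive factor and a form of finite rank, $\ell_\om^T(P,P)+\Re\ell_\om(P,\mu P)$ equals
\begin{multline*}
\iint\Big(|P_s|^2+(\beta^{-2}-\xi^2)|P_\xi|^2+\frac{m^2e^{-2s}}{n^2}|P|^2\Big)n\,ds\,d\xi\\
+\iint\Big(2\epsilon\frac{m^2e^{-2s}}{n^2}|P|^2+\mu'\Re\big((P_s+\xi P_\xi)\overline P\big)\Big)n\,ds\,d\xi-\gamma\int_0^\infty\epsilon\,|P(s,1)|^2e^{-s}ds .
\end{multline*}
Since $\beta<1$, the first line is coercive up to a compact form. The second line is compact, by Rellich's compactness theorem, \eqref{Hardy}, the exponential decay of the coefficients and the fact that $\epsilon(0)=0$. For a sequence $(P_j)$ as in (d), we also have $\ell_\om(P_j,\mu P_j)\to0$. This proves (d).

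Let $F$ be a smooth field of the sector $m$, compactly supported in $\Om$ away from the axis. Then $(A_\om F,G\,\cdot)\in X$. By Lemma \ref{LemMourre} and \eqref{Res}, $((H-\om)^{-1}\Pi F,F)$ is bounded near every gentle frequency which is not an eigenvalue. These $\Pi F$ are dense in the sector, and there is at most one eigenvalue. Stone's formula and a sum over $m$ give the result.
\end{proof}

\subsection{Main result for the circular cone}
We now combine Lemma \ref{LemDict}, Theorems \ref{ThmLAP} and \ref{ThmTip}, and Propositions \ref{PropSteep}, \ref{PropModes} and \ref{PropGentle}.

\begin{theorem}\label{ThmCirc}
Let $\Om$ be the circular cone of half-aperture $\alpha\in(0;\pi/2)$.\\[2pt]
$\bullet$ The absolutely continuous spectrum of $H$ is $[-1;1]$, and its singular continuous spectrum is empty.\\[2pt]
$\bullet$ If $\sin\alpha=m/(m+2)$ for an integer $m\ge1$, the nonzero eigenvalues of $H$ are $\pm m/(3m+4)$, and they are simple. For every other $\alpha$, $H$ is purely absolutely continuous on the orthogonal complement of the steady flows $\ker H$.\\[2pt]
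$\bullet$ The set $\sS$ is empty, and the outgoing exponents are the positive ones. The last item of Theorem \ref{ThmLAP} holds for all $\om\in(\sin\alpha;1)$. The energy of every motion with frequencies $|\om|>\sin\alpha$ concentrates at the tip.
\end{theorem}

\begin{remark}
The first exceptional cone has $\sin\alpha=1/3$. Its mode has frequency $1/7$ and pressure $(x_1+ix_2)(z^2-2z+12|x|^2)$, as can be checked by hand.
\end{remark}

\section{Internal gravity waves}\label{SecStrat}
A non-rotating, uniformly stratified fluid with buoyancy $\mathfrak b$ satisfies $\partial_\tau u+\nabla\mathfrak p=\mathfrak be_3$ and $\partial_\tau\mathfrak b=-u_3$, with $u\in\cH$. The generator is the compression $H_s$ to $\cH\times L^2(\Om)$ of the Hermitian matrix $M(u,\mathfrak b):=(i\mathfrak be_3,-iu_3)$.

\begin{theorem}
Theorems \ref{ThmLAP} and \ref{ThmTip} hold for $H_s$ and the field $(u,\mathfrak b)$, with $I=(0;\cos\alpha)$. In every circular cone, $H_s$ is purely absolutely continuous on $(\ker H_s)^\perp$, with spectrum $[-1;1]$.
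\end{theorem}
\begin{proof}
Give $Gw$ a zero fourth component. Then
\[
\ell^0_\om(w,w)=-\frac{\om}{1-\om^2}\big(v^2\|\nabla w\|^2-\|Nw\|^2\big),\qquad v^2:=\frac{1-\om^2}{\om^2},
\]
and $v>\varrho$ means $\om<\cos\alpha$. The Coriolis term is absent, so \eqref{Gard} is immediate. The prefactor $\om^{-1}$ is replaced by a negative number. Accordingly, we replace $\eta q_\eta$ by $-\eta q_\eta$ in \eqref{High} and $\eta+b$ by $-\eta+b$ in \eqref{Choice}, and we reverse the signs of $t\partial_t$ and $s\partial_s$ in the two operators $T$. Sections \ref{SecScal} and \ref{SecFrame} and Proposition \ref{PropGentle} then carry over. For the eigenvalues $\pm1$, note that an eigenfunction would have $u_1=u_2=0$, hence $u=0$ and $\mathfrak b=0$.

In the circular cone, \eqref{FormM} holds with $\gamma=0$. Thresholds are no longer excluded, but $\mathfrak h$ still has at most one eigenvalue in $(-\infty;1/4]$. So Steps 2 and 3 of Proposition \ref{PropSteep} exclude eigenvalues for $\beta\ge1$. For $\beta<1$, the equation $f(n)=0$ forces $m=n=0$, so there is no eigenvalue either.
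\end{proof}

\section{Concluding remarks}
The tip of a rotating cone absorbs inertial waves in the same way as a tip of negative material absorbs electromagnetic waves. In both cases the energy leaves through hypersingularities, and the sign of their flux gives the radiation condition. For circular cones we have determined the spectral type at all frequencies. The absence of oscillating modes predicted by Greenspan holds for all apertures outside an explicit sequence.

Some questions are not answered here. For a non-circular base, we have not treated $|\om|\le\sin\alpha$, and we do not know whether eigenvalues can occur in $I$. At gentle frequencies one expects the energy to concentrate at the rim, but we have not proved it. It would also be natural to recover the outgoing solution as a limit of vanishing viscosity.

\section{Appendix}

\subsection{A trace estimate in a wedge}
The notation of this paragraph is local. Let $\beta,\gamma$ be real with $|\beta|<1<|\gamma|$. In the wedge $W:=\{(x,s)\in\R^2\,|\,s>0,\ x>\beta s\}$, set
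\[
a(w,w'):=\int_W\big(w_x\overline{w'_x}-w_s\overline{w'_s}+w\overline{w'}\big)+\gamma\int_0^\infty(w\overline{w'})(\beta s,s)\,ds .
\]
\begin{lemma}\label{LemWedge}
For every $\delta>0$ there is $C$ such that
\[
\int_0^\infty|w(\beta s,s)|^2ds\le\delta\|w\|_{H^1(W)}^2+C\|a(w,\cdot)\|_{H^1(W)^*}^2,\qquad\forall w\in H^1(W).
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} We prove the same estimate in the half-plane $\{x>\beta s\}$. A Lorentz transformation reduces it to $\beta=0$ and replaces $\gamma$ by $\gamma'=\gamma/\sqrt{1-\beta^2}$. Take the Fourier transform in $s$, with dual variable $\zeta$. For $|\zeta|\ge1/\delta$, the inequality $|w(0)|^2\le2\|w\|\|w_x\|$ suffices. For $|\zeta|\le1/\delta$, let $\kappa\in[0;1]\cup i\R$ satisfy $\kappa^2=1-\zeta^2$. With $\overline{w'}=e^{-(\kappa+\eps)x}$, the transformed form equals
\[
(\gamma'+\kappa+\eps)w(0)-(2\kappa\eps+\eps^2)\int_0^\infty we^{-(\kappa+\eps)x}dx .
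\]
We have $|\gamma'+\kappa|\ge|\gamma'|-1>0$, and the last term is at most $C_\delta\,\eps^{1/2}\|w\|$. It remains to take $\eps$ small.

{\bf Step 2.} We show that $a(w,\cdot)=0$ implies that the trace of $w$ on $x=\beta s$ vanishes. Extend $w$ evenly in $s$ to $W':=\{x>h(s)\}$, where $h(s):=\beta|s|$. The functions $f_\pm:=w_x\pm w_s$ satisfy $(\partial_x\mp\partial_s)f_\pm=w$. The half-lines of direction $(1,\mp1)$ issued from $\partial W'$ foliate $W'$. So $f_\pm$ have $L^2$ traces, and the formula
\[
\int_{W'}(\partial_x\mp\partial_s)\Psi=-\int_\R(1\pm h')\Psi(h(s),s)\,ds
\]
applies to $\Psi=f_\pm\overline{w'}$ and to $\Psi=|f_\pm|^2$. Set $c_\pm:=(1\pm h')/2$. The first choice gives the boundary condition $c_+f_++c_-f_-=\gamma w$. The second gives
\[
\int_\R\big(c_+|f_+|^2+c_-|f_-|^2\big)\,ds=-2\Re\int_{W'}w\overline{w_x}=\int_\R|w|^2ds .
\]
Since $c_\pm>0$ and $c_++c_-=1$, convexity yields $\gamma^2\int|w|^2ds\le\int|w|^2ds$. So the trace is zero.

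{\bf Step 3.} If the lemma fails, there are $w_n$ of norm $1$ with $a(w_n,\cdot)\to0$ and $\int|w_n(\beta s,s)|^2ds\ge\delta$. By Step 2, applied to the weak limits, the traces tend to $0$ in $L^2$ on bounded intervals. Let $\theta_R:=\theta(s/R)$. In the half-plane, we have $a(\theta_Rw_n,w')=a(w_n,\theta_Rw')+O(1/R)\|w'\|_{H^1}$. Step 1, with a small enough constant in place of $\delta$, then gives $\limsup\int|\theta_Rw_n|^2ds<\delta$ for large $R$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{PropSkew}}\label{AppSkew}
Call a form \emph{negligible} if, for every $\delta'>0$, it is bounded by $(\delta'\|w\|_V+C_{\delta'}\|w\|)\|w'\|_V$. The term containing $\fg$ is negligible. So is every term with a Lipschitz coefficient in $y$ and at most one derivative in total, by integration by parts and the trace inequality. In particular, the commutator of $L_\om$ with a smooth function of $y$ is negligible. Using a finite partition of unity $\sum\chi_j(y)^2=1$, it is therefore enough to prove the estimate, for a given $\delta$, when $w$ is supported in $\{|y-y_0|<r_0\}$. Here $y_0\in\overline D$, and $r_0$ may depend on $y_0$ and $\delta$.

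If $y_0\in D$, then $S(w)=0$ for small $r_0$, by integration by parts. Let $y_0\in\partial D$. After a rotation, flatten $\partial D$ by a $\mathscr C^2$ diffeomorphism whose differential at $y_0$ is the identity. It leaves $S$ unchanged. Freezing the principal part of $\om\ell_\om$ gives the form
\[
a_0(w,w'):=v^2(\nabla w+\om^{-1}M_h\nabla w,\nabla w')-(w_t+y_0\cdot\nabla w,\,w'_t+y_0\cdot\nabla w')\quad\text{on }\{t>0,\ y_1>0\}.
\]
Set $x:=y-ty_0$ and $s:=vt$. The domain becomes $\{s>0,\ x_1>\beta s\}$ with $|\beta|\le\varrho/v<1$. Take the Fourier transform in $x_2$, with dual variable $\xi$. Then $M_h\nabla w\cdot\nabla\overline{w'}$ becomes $-\xi\,\partial_{x_1}(w\overline{w'})$, whose integral is $\xi\int(w\overline{w'})(\beta s,s)\,ds$. After rescaling $(x_1,s)$ by $|\xi|$, $a_0$ is thus a fixed multiple of the form of Lemma \ref{LemWedge}, with $\gamma=\pm1/\om$. We use this lemma for $|\xi|\ge1$ and the trace inequality for $|\xi|\le1$. Integrating in $\xi$, we get
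\[
|S(w)|\le\tfrac\delta2\|w\|_V^2+C_\delta\big(\|a_0(w,\cdot)\|_{(H^1)^*}^2+\|w\|^2\big),
\]
with $C_\delta$ independent of $r_0$. Finally, multiplying the test functions by a fixed cut-off function of the chart gives
\[
\|a_0(w,\cdot)\|_{(H^1)^*}\le C\|L_\om w\|_{V^*}+(Cr_0+\delta')\|w\|_V+C_{\delta'}\|w\|.
\]
We conclude by choosing $r_0$ and $\delta'$ small.\qed

\subsection{Mourre's argument for forms}
The next lemma is the method of \cite{Mou}, written for a family of forms.

\begin{lemma}\label{LemMourre}
Let $V$ be a Hilbert space, $\cD$ a dense subspace and $T:\cD\to V$ a linear map. Let $X$ be a Banach space continuously embedded in $V^*$, with $|\langle f,Tw\rangle|\le C\|f\|_X\|w\|_V$. Let $\ell_\om$ be bounded forms on $V$, with operators $L_\om$, holomorphic near $\om_0\in\R$ and Hermitian for real $\om$. Assume that $\Im\ell_\om(w,w)\ge c\,\Im\om\,\|w\|_V^2$ for $\Im\om\ge0$, and that (a)--(d) of Proposition \ref{PropT} hold.\\[2pt]
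$\bullet$ There are no real $\om_n\to\om_0$ and $w_n\in\ker L_{\om_n}$ with $\|w_n\|_V=1$ and $w_n\rightharpoonup0$.\\[2pt]
$\bullet$ If $L_{\om_0}$ is injective, then $L_\om^{-1}:X\to X^*$ is bounded and $1/3$-H\"older in $\om$ on each of the two open half-discs of a small disc centred at $\om_0$. There, $\|L_\om^{-1}\|_{X\to V}\le C|\Im\om|^{-1/2}$.
\end{lemma}
\begin{proof}
For a sequence as in the first item, we would have $L_{\om_0}w_n\to0$ and, by (a) and (c), $\ell_{\om_0}^T(w_n,w_n)\to0$. This contradicts (d).

Let $L_{\om_0}$ be injective. Bounded sequences with $L_{\om_0}w_n\to0$ then tend weakly to $0$. So (d) gives, by contradiction,
\[
c\|w\|_V^2\le\ell_{\om_0}^T(w,w)+C\|L_{\om_0}w\|_{V^*}^2.
\]
For $\Im\om>0$ and $0\le\sigma\le\sigma_0$, set $\cE:=\ell_\om+i\sigma\ell_\om^T$. Its adjoint is $\cE^*=\ell_{\bar\om}-i\sigma\ell_{\bar\om}^T$. If $|\om-\om_0|$ and $\sigma_0$ are small, we obtain
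\begin{equation}\label{Quad}
c(\Im\om+\sigma)\|w\|_V^2\le\Im\cE(w,w)+C\sigma\|\cE(w,\cdot)\|_{V^*}^2,
\end{equation}
and the same with $\cE^*$ in the last term. Hence $\cE$ is invertible.

Let $\|f\|_X=1$. Define $w,w^*$ by $\cE(w,\cdot)=\cE^*(w^*,\cdot)=f$. They belong to $\cD$ by (b). Set $\Phi:=\cE(w,w^*)=\langle f,w^*\rangle=\overline{\langle f,w\rangle}$. From \eqref{Quad},
\[
\|w\|_V^2+\|w^*\|_V^2\le C\sigma^{-1}(1+|\Phi|).
\]
Since $\ell_\om^T=\cE^T-i\sigma\ell_\om^{TT}$, we have
\[
i\partial_\sigma\Phi=\ell_\om^T(w,w^*)=\overline{\langle f,Tw\rangle}+\langle f,Tw^*\rangle-i\sigma\ell_\om^{TT}(w,w^*).
\]
Therefore $|\partial_\sigma\Phi|\le C\sigma^{-1/2}(1+|\Phi|)$. At $\sigma=\sigma_0$, $\Phi$ is bounded by \eqref{Quad}. Gronwall's lemma shows that $\Phi$ is bounded uniformly in $(\om,\sigma)$. It follows that $|\Phi(\om,\sigma)-\Phi(\om,0)|\le C\sigma^{1/2}$ and $|\partial_\om\Phi|\le C/\sigma$. Choosing $\sigma=|\om-\om'|^{2/3}$ gives $|\Phi(\om,0)-\Phi(\om',0)|\le C|\om-\om'|^{1/3}$. Polarization yields the claim in the upper half-disc, and taking adjoints yields it in the lower one. The last estimate follows from $c|\Im\om|\,\|L_\om^{-1}f\|_V^2\le|\langle f,L_\om^{-1}f\rangle|$.
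\end{proof}

\end{document}
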